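# The Poisson structure of a moduli space of flat connections determines the boundary conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact, simple, simply connected Lie group and $\pi$ the fundamental group of a compact oriented surface of genus $\ell\ge2$ with boundary. The representations of $\pi$ in $G$ with boundary values in prescribed conjugacy classes form stratified symplectic spaces, and these are the fibres of a single Poisson space. We determine when two fibres are isomorphic. For $\ell\ge 2h+2$, where $h$ is the Coxeter number, this happens exactly when the classes differ by a permutation, an automorphism of $G$, and central factors with product one. For simply laced $G$ the same holds in every genus $\ell\ge2$ for regular classes, and for arbitrary classes if one compares the germs of the ambient Poisson space along the fibres. For $\mathrm{SU}(2)$ the fibres are classified in every genus $\ell\geq 2$.

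## 1. Introduction

The representations of a surface group $\pi$ in a compact Lie group $G$ whose boundary values lie in a prescribed tuple $\mathbf C$ of conjugacy classes form a stratified symplectic space $\mathrm{Rep}(\pi,G)_{\mathbf C}$ [11]. Huebschmann [13] asked how its Poisson structure varies with $\mathbf C$. He constructed a Poisson algebra on a dense open part of $\mathrm{Rep}(\pi,G)$ which restricts to the given one on each $\mathrm{Rep}(\pi,G)_{\mathbf C}$ contained in that part. Such an algebra is now known to exist on all of $\mathrm{Rep}(\pi,G)$ [1, 9], also for more general groups [14]. These results assemble the spaces into a family, but they do not say which members of the family are different. We answer that question here.

Let $\Sigma$ be a compact connected oriented surface of genus $\ell\ge2$ with $n\ge1$ boundary circles, and let
$$\pi=\Big\langle x_1,y_1,\dots,x_\ell,y_\ell,z_1,\dots,z_n;\ \prod_j[x_j,y_j]\,z_1\cdots z_n\Big\rangle .$$
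Let $G$ be compact, simple and simply connected, with centre $Z$ and Coxeter number $h$. Fix a nondegenerate invariant symmetric form on its Lie algebra $\mathfrak g$.

For $\mathbf C=(C_1,\dots,C_n)$, the space $\mathrm{Rep}(\pi,G)_{\mathbf C}$ consists of the conjugacy classes of homomorphisms sending each $z_k$ into $C_k$. Its Poisson algebra consists of the restrictions of invariant smooth functions on $G^{2\ell}\times\prod C_k$. The representations with stabilizer $Z$ form the *top stratum* $M_{\mathbf C}$. It is a connected symplectic manifold of dimension $(2\ell-2)\dim G+\sum\dim C_k$. It is open and dense, and all other strata have smaller dimension [2, 11, 18].

We call $\mathbf C$ *regular* when every $C_k$ consists of regular elements. We write $\mathbf C\sim\mathbf C'$ when there are a permutation $\sigma$, an automorphism $\tau$ of $G$ and elements $\zeta_k\in Z$ such that
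$$C'_{\sigma k}=\zeta_k\,\tau(C_k)\quad(1\le k\le n),\qquad \zeta_1\cdots\zeta_n=e .$$
This is the orbit relation of a finite group. In particular it is a closed relation.

**Theorem.** *Endow $\mathrm{Rep}(\pi,G)$ with its Poisson algebra, which restricts on every $\mathrm{Rep}(\pi,G)_{\mathbf C}$ to the stratified symplectic one.*

*(1) Suppose that one of the following holds:*

- *(a) $\ell\ge 2h+2$;*
- *(b) $G$ is simply laced and $\mathbf C$ is regular;*
- *(c) $G=\mathrm{SU}(2)$.*

*Then, for every $\mathbf C'$, the following are equivalent:*

- *(i) the Poisson algebras of $\mathrm{Rep}(\pi,G)_{\mathbf C}$ and $\mathrm{Rep}(\pi,G)_{\mathbf C'}$ are isomorphic;*
- *(ii) $M_{\mathbf C}$ and $M_{\mathbf C'}$ are symplectomorphic;*
- *(iii) $\mathbf C\sim\mathbf C'$.*

*(2) Suppose that $G$ is simply laced or that $\ell\ge2h+2$, and let $\mathbf C,\mathbf C'$ be arbitrary. The germs of the Poisson space $\mathrm{Rep}(\pi,G)$ along $\mathrm{Rep}(\pi,G)_{\mathbf C}$ and along $\mathrm{Rep}(\pi,G)_{\mathbf C'}$ are isomorphic if and only if $\mathbf C\sim\mathbf C'$.*

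The existence of the ambient algebra is quoted from the work above; the new assertions are (1) and (2). In (a), (c) and (2) there is no condition on the classes. The spaces may be singular, and the classes may consist of singular values of the exponential map, which [13] excludes.

The equivalence in (1) fails in genus $0$ and $1$, see (3.4). We expect it to hold for all $G$, all $\mathbf C$ and all $\ell\ge2$, but we prove this full statement only for $\mathrm{SU}(2)$; see (2.8).

The proof uses only the homotopy type of $M_{\mathbf C}$, its Chern classes and the class of its symplectic form. In a range of degrees, the cohomology of $M_{\mathbf C}$ is that of the classifying space of a gauge group. Restricted to the fixed points of a maximal torus, the Chern character is a sum of exponentials of roots, whose coefficients involve the eigenvalues of the classes in the adjoint representation. We recover these coefficients and then separate the contributions of the individual boundary circles. This determines the classes up to central factors. Integrality in K-theory shows that the product of these factors is trivial.

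For $G=\mathrm{SU}(m)$ the spaces are moduli spaces of parabolic bundles [16], and the closest earlier results concern this case.

- Harder and Narasimhan [12] distinguished the smooth spaces belonging to central classes by their Betti numbers.
- Alfaya and Gómez [3] classified the algebraic isomorphisms for full flags in genus at least $6$. The algebraic variety is constant on each chamber of weights [7], so it cannot determine $\mathbf C$.
- Jeffrey [15] showed that the symplectic class varies affinely with regular classes. This detects the variation along a family, but it does not compare two given members.

Among the tools, the description of the cohomology follows Atiyah and Bott [4] and Biswas and Raghavendra [6]. The use of transversality follows Daskalopoulos and Uhlenbeck [8]. Reading a graph off equivariant cohomology is an idea familiar from [10].

## 2. Details and Proofs

Fix a maximal torus $T$, with Lie algebra $\mathfrak t$ of dimension $r$, Weyl group $W$ and real roots $R\subset\mathfrak t^*$. Thus $|R|=rh$, and $(\exp x)^\nu=e^{2\pi i\nu(x)}$ for every weight $\nu$. For $t\in T$, define $f_t(\nu)\in[0,1)$ by $t^\nu=e^{2\pi i f_t(\nu)}$.

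Since $G$ is simply connected, the centralizer of $t$ is connected, and its Weyl group is the stabilizer $W_t$. Moreover
$$s_\alpha t=t\,\exp(-f_t(\alpha)\alpha^\vee),\tag{2.0}$$
which equals $t$ if and only if $t^\alpha=1$.

Rescaling the form rescales all brackets by the same factor. In this section we take $x\cdot y=\sum_{\alpha\in R}\alpha(x)\alpha(y)$. Cohomology has real coefficients unless we say otherwise.

Call a homotopy equivalence $\phi\colon M_{\mathbf C}\to M_{\mathbf C'}$ *admissible* if it respects the Chern classes and the class of the symplectic form. Every symplectomorphism is admissible.

**Theorem 2.1.** *If $\ell\ge2h+2$ and an admissible equivalence $M_{\mathbf C}\to M_{\mathbf C'}$ exists, then $\mathbf C\sim\mathbf C'$.*

The proof is given in (2.5), after three preparatory subsections. In (2.2) and (2.3) we assume that the classes have finite order, and we write $M=M_{\mathbf C}$.

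### (2.2) The gauge group

Let $m\ge2$ be a common multiple of the orders. Cap off $\Sigma$ to a closed Riemann surface $\widehat\Sigma$ with marked points $p_1,\dots,p_n$. Choose a Galois covering $S\to\widehat\Sigma$, with group $\Gamma$, ramified to order $m$ exactly over the $p_k$.

Our representations correspond to flat $\Gamma$-equivariant $G$-bundles on $S$ in which the rotation through $2\pi/m$ at a point above $p_k$ acts by an element of $C_k$. (The opposite convention inverts all classes, which does not affect the theorem.) Since $\pi_1G=0$, the underlying equivariant bundles are all isomorphic to one bundle $P$.

Let $\mathcal A$ and $\mathcal G$ be the invariant connections and gauge transformations of $P$, in the usual Sobolev completions, and let $\overline{\mathcal G}=\mathcal G/Z$. Then $M=\mathcal A^*/\overline{\mathcal G}$, where $\mathcal A^*$ consists of the flat connections with stabilizer $Z$. The tangent spaces are $H^1(S,\mathrm{ad}P)^\Gamma$, and the symplectic form $\omega$ is the cup product divided by $|\Gamma|$, cf. [11, §10]. The Hodge star is a compatible complex structure. It identifies $TM$ with the cokernel of $\bar\partial$ on invariant sections of $\mathrm{ad}P\otimes\mathbb C$.

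Let $\mathcal N$ be an equivariant holomorphic vector bundle on $S$ whose isotropy eigenvalues above $p_k$ are $e^{2\pi i\gamma_{kj}}$, with $0\le\gamma_{kj}<1$. Riemann–Roch for its invariant direct image gives
$$\chi^\Gamma(\mathcal N)=(1-\ell)\operatorname{rk}\mathcal N+\frac{\deg\mathcal N}{|\Gamma|}-\sum_{k,j}\gamma_{kj}.\tag{2.2.1}$$

An equivariant holomorphic $G^{\mathbb C}$-bundle is *stable* if, along every invariant holomorphic reduction to a maximal parabolic subgroup, the vertical tangent bundle has positive degree. We use the theorem of Balaji and Seshadri [5]: every stable bundle arises from a representation in $G$ with finite stabilizer and the same isotropy classes.

**Lemma 2.2.2.** *Put $c=2(\ell-1)r$ in general, and $c=2(\ell-1)r+2$ if $\mathbf C$ is regular. Then $\mathcal A^*$ is $(c-2)$-connected. Hence $M\to B\overline{\mathcal G}$ induces isomorphisms on homotopy and cohomology in degrees $\le c-2$, and maps into $B\overline{\mathcal G}$ from complexes of dimension $\le c-2$ lift to $M$.*

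*Proof.* The roots outside a proper closed subsystem span a nonzero $W$-invariant subspace, so they span $\mathfrak t^*$. Hence $\dim_{\mathbb C}G^{\mathbb C}/Q\ge r$ for every proper parabolic subgroup $Q$, and $\dim\mathfrak g/\mathfrak g^s\ge2r$ for every noncentral $s\in G$.

Let $\mathcal A^{\rm irr}$ be the manifold of flat connections with finite stabilizer. The map
$$\mathcal A^{\rm irr}\times\operatorname{Lie}\mathcal G\to\mathcal A,\qquad(\nabla,u)\mapsto e^{iu}\nabla,$$
is injective, by uniqueness of the flat metric. It is a local diffeomorphism, because the Laplacian of $\nabla$ on invariant sections is invertible. Its image $\mathcal A^s$ is therefore open and homotopy equivalent to $\mathcal A^{\rm irr}$. By [5], it contains all stable structures.

For a maximal parabolic $Q$, consider the pairs $(\nabla,\psi)$, where $\psi$ is an invariant section of $P\times_G(G^{\mathbb C}/Q)$ with $\bar\partial_\nabla\psi=0$. This equation is submersive in $\nabla$, so the pairs form a separable Banach manifold. Its projection to $\mathcal A$ is Fredholm of real index $2\chi^\Gamma(\mathcal N)$, where $\mathcal N$ is the vertical tangent bundle along $\psi$.

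If $\deg\mathcal N\le0$, then (2.2.1) gives $\chi^\Gamma(\mathcal N)\le-(\ell-1)r$. For regular $\mathbf C$ all $\gamma_{kj}$ are positive, so this inequality between integers is strict. Thus $\mathcal A\setminus\mathcal A^s$ lies in the images of countably many Fredholm maps of index $\le-c$. By Smale's transversality theorem [19], a ball of dimension $\le c-1$ in the affine space $\mathcal A$ can be perturbed to miss these images. So $\mathcal A^s$ is $(c-2)$-connected.

Finally, $\mathcal A^{\rm irr}\setminus\mathcal A^*$ is locally a finite union of submanifolds, one for each noncentral element $s$ of the stabilizer. Their normal spaces are $H^1(S,(1-s)\,\mathrm{ad}P)^\Gamma$, of dimension at least $(2\ell-2)\,2r\ge c$. Removing them preserves $(c-2)$-connectedness. ∎

### (2.3) Characteristic classes

Let $V=\prod_k(C_k\cap T)$. For $\mathbf t=(t_1,\dots,t_n)\in V$, put
$$F_{\mathbf t}(\nu)=\sum_k f_{t_k}(\nu).$$
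Let $I=\mathbb R[\mathfrak t]^W=\mathbb R[a_1,\dots,a_r]$, with $a_1=\frac12x\cdot x$.

We consider functions $g(\mathbf t,x,\mu)$ on $V\times\mathfrak t\times\mathfrak t$ which are polynomial in $(x,\mu)$, graded by their degree in $x$. Let $D_k$ consist of the $W$-invariant functions of $(t_k,x)$ alone. Fixing $t_k$ identifies $D_k$ with $\mathbb R[\mathfrak t]^{W_{t_k}}=H^*(BL_k)$, where $L_k$ is the centralizer of $t_k$. This is a polynomial algebra, free as an $I$-module.

Let $D$ be the algebra generated by the $D_k$. Let $A$ be generated by $D$ and the functions $b_j=da_j(x)\mu$. We write $b=b_1=x\cdot\mu$. Then
$$D=D_1\otimes_I\dots\otimes_ID_n,\qquad A=D[b_1,\dots,b_r].\tag{2.3.1}$$
Indeed, the tensor product is free over $I$, and its fibre over a regular $x$ is the algebra of functions on $V$. The differentials $da_j$ are independent at such an $x$.

Consequently, every homomorphism $D\to\mathbb C$ is evaluation at some $(\mathbf t,x)$ with $x\in\mathfrak t\otimes\mathbb C$. If $x$ is regular, every extension to $A$ is evaluation at some $(\mathbf t,x,\mu)$.

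**Proposition 2.3.2.** *The algebra $H^*(B\overline{\mathcal G})=H^*(B\mathcal G)$ is the tensor product of $A$, with degrees doubled, and an exterior algebra on generators of odd degree $\ge3$.*

*Whenever $\exp\mu=t_1\cdots t_n$, there is a homomorphism $T\to\mathcal G$, extending the inclusion of $Z$, which induces $g\mapsto g(\mathbf t,\cdot,\mu)$ on $A$.*

*Modulo the odd generators, the invariant index of $\bar\partial$ with coefficients in a representation $E$ of $G$ has Chern character*
$$\sum_{\nu}\big(1-\ell+\nu(\mu)-F_{\mathbf t}(\nu)\big)e^{\nu(x)},\tag{2.3.3}$$
*summed over the weights of $E$. In particular, for $j\ge1$, the class $j!\,\mathrm{ch}_j(TM)$ is represented modulo the odd generators by*
$$\sum_{\alpha\in R}\big(\ell-1+F_{\mathbf t}(\alpha)-\alpha(\mu)\big)\alpha(x)^j.\tag{2.3.4}$$
*Finally, $[\omega]=\kappa b$, with a constant $\kappa\ne0$ independent of $\mathbf C$.*

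*Proof.* Let $Y\subset\widehat\Sigma$ be a star joining a further point to the $p_k$. Restriction to the preimage of $Y$ gives a fibration $\mathcal G_0\to\mathcal G\to\mathcal G_Y$. Here
$$B\mathcal G_Y\simeq EG\times_G\prod_k G/L_k,$$
which is simply connected and has cohomology $D$.

Off $Y$, the bundle $P$ descends to a trivial bundle. So $\mathcal G_0$ is the group of based maps from $\widehat\Sigma/Y\simeq\widehat\Sigma$ to $G$, and it is connected. By [4, §2], $H^*(B\mathcal G_0)$ is freely generated by the slant products of the universal classes $a_j$ with a basis of $H_1(\widehat\Sigma)\oplus H_2(\widehat\Sigma)$.

These generators extend to $B\mathcal G$. Indeed, the characteristic classes of the universal bundle on $B\mathcal G\times S$ are $\Gamma$-invariant, hence come from $B\mathcal G\times\widehat\Sigma$. The Leray–Hirsch theorem now gives the first assertion, with $b_j=a_j/[\widehat\Sigma]$.

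An equivariant $T$-bundle with isotropy $\mathbf t$ and degree $|\Gamma|\mu$ exists precisely when $\exp\mu=\prod t_k$. Its extension to $G$ is isomorphic to $P$, which gives $T\to\mathcal G$. Over $BT\times S$ the universal bundle has Chern roots $x+\mu\,[\widehat\Sigma]^*$, so $b_j$ restricts to $da_j(x)\mu$.

Over $BT$ the index splits according to the weights of $E$, and (2.2.1) gives (2.3.3) at these values of $\mu$. For each $\mathbf t$ they are Zariski dense, so (2.3.3) holds identically. Since $TM$ is minus the index for the adjoint representation, (2.3.4) follows. The last assertion is the description of the symplectic class as a slant product of the quadratic characteristic class [4, §9]. ∎

### (2.4) Classes of infinite order

For $\eta\in\mathfrak t^n$, write $(M_\eta,\omega_\eta)$ for the top stratum belonging to the classes of $\exp\eta_1,\dots,\exp\eta_n$. Rationality refers to the coroot lattice.

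**Lemma 2.4.1.** *Let $\mathcal E$ be the smallest rational affine subspace of $\mathfrak t^n$ containing a given point $\xi$. For $\eta\in\mathcal E$ near $\xi$ there are diffeomorphisms $M_\xi\to M_\eta$ which respect the Chern classes and pull $[\omega_\eta]$ back to $\kappa\lambda(\eta)$. Here $\lambda\colon\mathcal E\to H^2(M_\xi)$ is an affine map defined over $\mathbb Q$.*

*Proof.* For such $\eta$, the centralizer $L_k$ of $\exp\eta_k$ does not depend on $\eta$. Let $X=G^{2\ell}\times\prod G/L_k$, and let $q_\eta\colon X\to G$ be the relator map. Near $q_\xi^{-1}(e)$, the construction of [11] gives invariant symplectic forms $\Omega_\eta$, smooth in $\eta$. Their momentum mappings are $\Phi_\eta=\log q_\eta$, and their reductions at $0$ are our spaces.

Let $p\in q_\xi^{-1}(e)$ have stabilizer $H$. We claim that $\Phi_\eta(p)\perp\operatorname{Lie}H$ for all $\eta\in\mathcal E$ near $\xi$.

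It suffices to test against elements $u\in\operatorname{Lie}H$ with $\exp u=e$, since these span. The centralizer $K$ of $u$ contains the first $2\ell$ entries of $p$. We may write the other entries as $g_kL_k$ with $u_k=\mathrm{Ad}(g_k)^{-1}u\in\mathfrak t$; then $g_kTg_k^{-1}\subset K$.

With our normalization, the scalar product with $u$ is the differential of a character of $K$. Its value at $q_\eta(p)$ is $\exp\big(2\pi i\sum u_k\cdot\eta_k\big)$. Hence $\sum u_k\cdot\xi_k$ is an integer, and the rational linear function $\sum u_k\cdot\eta_k$ is constant on $\mathcal E$. So $u\cdot\Phi_\eta(p)$ is an integer, and it is zero by continuity. This proves the claim.

We now apply Moser's method. Move $\eta$ along a segment in $\mathcal E$ starting at $\xi$, and denote derivatives by dots. By the claim, the formula $\beta_0(u_X)=u\cdot\dot\Phi$ defines an invariant $1$-form $\beta_0$ on the orbit $Gp$.

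On an invariant tubular neighbourhood of $Gp$, add to the pullback of $\beta_0$ the form obtained from $\dot\Omega$ by the radial homotopy operator. Since $-\dot\Omega(u_X,\cdot)=d(u\cdot\dot\Phi)$, the sum $\beta$ satisfies
$$\beta(u_X)=u\cdot\dot\Phi\qquad(u\in\mathfrak g).$$
An invariant partition of unity gives such a $\beta$ near the compact set $q_\xi^{-1}(e)$.

The invariant vector field $v$ with $\Omega(v,\cdot)=-\beta$ satisfies $d\Phi(v)=-\dot\Phi$. Its flow carries $q_\xi^{-1}(e)$ equivariantly onto $q_\eta^{-1}(e)$ and induces the diffeomorphisms. The pulled back symplectic forms vary continuously, so the Chern classes are constant. The maps $H^2(BL_k)\to H^2_G(X)\to H^2(M_\eta)$ are constant too.

For rational $\eta$, formula (2.3.4) with $j=1$ reads
$$\kappa^{-1}[\omega_\eta]=-c_1(TM)+\sum_k\Big(\sum_\alpha f_{\exp\eta_k}(\alpha)\,\alpha\Big),$$
where the $k$th summand lies in $H^2(BL_k)$. Near $\xi$, the right side is a rational affine function on $\mathcal E$. By continuity the formula holds for all $\eta\in\mathcal E$ near $\xi$. ∎

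**Corollary 2.4.2.** *If there is an admissible equivalence $M_\xi\to M_{\xi'}$, then $(\xi,\xi')$ is a limit of rational pairs $(\eta,\eta')$ with the same centralizers, for which there is an admissible equivalence $M_\eta\to M_{\eta'}$.*

*Proof.* The equation $\phi^*\lambda'(\eta')=\lambda(\eta)$ is rational and affine. It holds at $(\xi,\xi')$, hence on the smallest rational affine subspace through this point. Rational points are dense in that subspace. ∎

### (2.5) Proof of Theorem 2.1

By (2.4.2), and because $\sim$ is closed, we may assume that all classes have finite order. Primes refer to $\mathbf C'$.

Put $N=2|R|$. The hypothesis on $\ell$ gives $2N\le c-2$. Thus $\phi^*$, taken modulo the ideal generated by odd classes, is an isomorphism $A'\to A$ in degrees $\le N$.

The basic invariants of $W$ and of its reflection subgroups have degree at most $|R|$. By (2.3.1), both algebras therefore have presentations in degrees $\le N$. So $\phi^*$ extends to a graded isomorphism
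$$\theta\colon A'\to A,$$
which respects $b$ and the functions (2.3.4) for $j\le N$.

**Step 1.** *For every $\mathbf t\in V$ there are $\mathbf t'\in V'$ and $\tau\in\mathrm{Aut}(R)$ such that*
$$(\theta g)(\mathbf t,x,\mu)=g(\mathbf t',\tau x,\tau\mu),\qquad F_{\mathbf t'}(\tau\alpha)=F_{\mathbf t}(\alpha)\tag{2.5.1}$$
*for all $g,x,\mu,\alpha$.*

Choose any $\mu$, and choose $x$ so that no nonzero element of the root lattice vanishes at $x$. The homomorphism $g\mapsto(\theta g)(\mathbf t,x,\mu)$ restricts on $D'$ to evaluation at some $(\mathbf t',x')$, where $x'$ may be complex.

For even exponents, (2.3.4) does not involve $\mu$ and lies in $D$. Hence
$$\sum_{\alpha>0}m_\alpha\,\alpha(x)^{2j}=\sum_{\alpha>0}m'_\alpha\,\alpha(x')^{2j}\qquad(1\le j\le|R|),$$
where $m_\alpha=2\ell-2+F_{\mathbf t}(\alpha)+F_{\mathbf t}(-\alpha)>0$.

At most $|R|$ distinct squares occur here, and those on the left are nonzero and pairwise distinct. By Vandermonde's determinant, each of them occurs on the right. Therefore the sets $\{\alpha(x)\}_{\alpha\in R}$ and $\{\alpha(x')\}_{\alpha\in R}$ coincide.

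Evaluation at $x$ is injective on the root lattice. So there is an endomorphism of this lattice which turns evaluation at $x$ into evaluation at $x'$, and it permutes $R$. In other words, $x'=\tau x$ with $\tau\in\mathrm{Aut}(R)$.

In particular $x'$ is regular, and our homomorphism is evaluation at some $(\mathbf t',\tau x,\mu')$. Applying Vandermonde's determinant to (2.3.4) for $1\le j\le|R|$ gives
$$F_{\mathbf t}(\alpha)-F_{\mathbf t'}(\tau\alpha)=\alpha(v)\quad(\alpha\in R),\qquad v=\mu-\tau^{-1}\mu'.$$
So $v$ belongs to a finite set that does not depend on $x$ or $\mu$. Since $\theta$ respects $b$, we also have $x\cdot v=0$. If $x$ avoids finitely many further hyperplanes, then $v=0$.

One of the finitely many pairs $(\mathbf t',\tau)$ occurs for a Zariski dense set of $(x,\mu)$. This proves (2.5.1).

**Step 2.** *We may assume that $\tau=1$ for all $\mathbf t$.*

Write $\mathbf t^{k,\alpha}$ for the result of applying $s_\alpha$ to the $k$th entry of $\mathbf t$. For $x\in\ker\alpha$, the evaluations of $A$ at $(\mathbf t,x,0)$ and at $(\mathbf t^{k,\alpha},x,0)$ agree.

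If $\tau$ and $\tau_1$ belong to these two tuples, it follows that $a_j(\tau x)=a_j(\tau_1x)$ on $\ker\alpha$ for all $j$. A vector space is not a finite union of proper subspaces, so $\tau_1=w\tau$ on $\ker\alpha$ for some $w\in W$. Then $\tau_1$ is $w\tau$ or $w\tau s_\alpha$.

Thus the class of $\tau$ in $\mathrm{Aut}(R)/W$ is independent of $\mathbf t$. After applying an automorphism of $G$ to $\mathbf C'$, this class is trivial. Replacing $\mathbf t'$ by $\tau^{-1}\mathbf t'$, we obtain a map $\Psi\colon V\to V'$ with
$$(\theta g)(\mathbf t,x,\mu)=g(\Psi\mathbf t,x,\mu),\qquad F_{\Psi\mathbf t}=F_{\mathbf t}\ \text{ on }R.\tag{2.5.2}$$
So $\theta$ fixes $I$ and the $b_j$, and it maps $D'$ onto $D$. Passing to the fibre over a regular $x$ shows that $\Psi$ is bijective.

**Step 3.** *Let $\mathbf t'=\Psi\mathbf t$ and $\alpha\in R$. There is a bijection $k\mapsto j$ from $\{k:t_k^\alpha\ne1\}$ to $\{j:(t'_j)^\alpha\ne1\}$ such that*
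$$\Psi(\mathbf t^{k,\alpha})=(\mathbf t')^{j,\alpha},\qquad t_k^\alpha=(t'_j)^\alpha.\tag{2.5.3}$$

Choose $x_0\in\ker\alpha$ with stabilizer $\{1,s_\alpha\}$ in $W$. The tuples $\mathbf u$ such that $d(\mathbf u,x_0)=d(\mathbf t,x_0)$ for all $d\in D$ form the cube $\prod_k\{t_k,s_\alpha t_k\}$. Hence $\Psi$ maps this cube onto the corresponding cube of $\mathbf t'$.

For $t_k^\alpha\ne1$, let $\epsilon_k$ be the function on the cube which is $1$ where $u_k=t_k$ and $-1$ elsewhere. Consider the functions
$$\mathbf u\mapsto\partial_{\alpha^\vee}d(\mathbf u,x_0),\qquad d\in D .$$
For $d\in D_k$ we have $d(s_\alpha t_k,x)=d(t_k,s_\alpha x)$. So we get $0$ if $t_k^\alpha=1$, and a multiple of $\epsilon_k$ otherwise. In the second case a nonzero multiple occurs, because $x_0$ has trivial stabilizer in $W_{t_k}$. By the Leibniz rule, the functions obtained from all of $D$ form exactly the linear span of the $\epsilon_k$.

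Therefore $\epsilon'_j\circ\Psi$ is a linear combination of the $\epsilon_k$. Its square is $1$ and its value at $\mathbf t$ is $1$, so it is one of the $\epsilon_k$. This gives the bijection and the first equation. The second follows from (2.5.2) and
$$F_{\mathbf t^{k,\alpha}}(\alpha)-F_{\mathbf t}(\alpha)=1-2f_{t_k}(\alpha).$$

**Step 4.** *The index $j$ in (2.5.3) does not depend on $\alpha$.*

Fix $\mathbf t$ and $k$, with $t=t_k$ noncentral. Let $R_k=\{\alpha:t^\alpha\ne1\}$, and write $j(\alpha)$ for the index. If $s_\alpha t=s_\beta t$, then $j(\alpha)=j(\beta)$ by (2.5.3).

We show next that $j(\alpha)=j(\beta)$ whenever $\alpha,\beta\in R_k$ are not orthogonal. Suppose otherwise. Apply to $\mathbf t'$ the reflection $s_\alpha$ in the entry $j(\alpha)$ and the reflection $s_\beta$ in the entry $j(\beta)$. By Step 3, the preimage of the result under $\Psi$ is
$$(\mathbf t^{k,\alpha})^{p,\beta}=(\mathbf t^{k,\beta})^{q,\alpha}$$
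for some $p$ and $q$, where each reflection really changes its entry.

If $p\ne k$, this tuple differs from $\mathbf t$ in the two entries $k$ and $p$. This forces $q=p$ and $s_\alpha t=s_\beta t$, which is excluded. So $p=k$, and likewise $q=k$.

Now (2.5.3), applied at $\mathbf t^{k,\alpha}$ and at $\mathbf t$, gives $(s_\alpha t)^\beta=(t'_{j(\beta)})^\beta=t^\beta$. Thus $(t^\alpha)^{\beta(\alpha^\vee)}=1$, and symmetrically $(t^\beta)^{\alpha(\beta^\vee)}=1$. Since $\beta\neq\pm\alpha$, one of these Cartan integers is $\pm1$. This contradicts $\alpha,\beta\in R_k$.

Let $R_0\subset R_k$ be a nonempty fibre of $j$. We claim that its span is invariant under every reflection $s_\gamma$. If $\gamma\in R_k$, then $\gamma$ lies in $R_0$ or is orthogonal to it, and the claim is clear.

Suppose that $t^\gamma=1$. Let $\alpha\in R_0$ and $\beta=s_\gamma\alpha\in R_k$. If $\beta$ is not orthogonal to $\alpha$, then $\beta\in R_0$. Otherwise $\alpha$ and $\gamma$ generate a system of type $B_2$, and we may assume that $\alpha(\gamma^\vee)<0$. There are two cases.

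- If $\alpha$ is long, the root $\alpha+\gamma$ lies in $R_k$ and is orthogonal to neither $\alpha$ nor $\beta$.
- If $\alpha$ is short, the root $\alpha+\beta=2\alpha+\gamma$ is orthogonal to neither. It lies in $R_k$ unless $t^\alpha=-1$. In that case $\beta^\vee=\alpha^\vee+2\gamma^\vee$ and (2.0) give $s_\alpha t=s_\beta t$.

In both cases $\beta\in R_0$, and the claim follows. Since $R$ is irreducible, $R_0$ spans $\mathfrak t^*$. No root is orthogonal to $R_0$, so $R_0=R_k$.

The same reasoning applies to $\Psi^{-1}$. We obtain a bijection $\sigma$ between the noncentral entries of $\mathbf t$ and those of $\mathbf t'$, such that $t_k^\alpha=(t'_{\sigma k})^\alpha$ for all roots $\alpha$. Extending $\sigma$ arbitrarily to the central entries, we have
$$t'_{\sigma k}=\zeta_kt_k,\qquad\zeta_k\in Z .$$

**Step 5.** *The product $\zeta=\zeta_1\cdots\zeta_n$ is trivial.*

Suppose not. Every nontrivial character of $Z$ is the restriction of a minuscule weight. So we may choose a minuscule weight $\varpi$ with $\zeta^\varpi\ne1$. Let $E$ be the corresponding representation.

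Choose $\mu$ with $\exp\mu=\prod t_k$. Let $\check\rho$ be half the sum of the positive coroots, a cocharacter of $T/Z$. By (2.3.2), these data give a map $\mathbb{CP}^N\to B\overline{\mathcal G}$, which lifts to $M$ by (2.2.2). Composing with $\phi$, we get a map $\mathbb{CP}^N\to B\overline{\mathcal G}{}'$. By (2.5.2), it induces $g\mapsto g(\mathbf t',y\check\rho,\mu)$, where $y$ generates $H^2(\mathbb{CP}^N;\mathbb Z)$.

Tensor the index with coefficients in $E$ by the fibre of the dual bundle at a point of $S$. The centre acts trivially on this product, so it defines a class in $K(\mathbb{CP}^N)$. Let $\mathcal L$ be the line bundle with $c_1(\mathcal L)=y$. By (2.3.3), the class equals
$$\sum_{\nu,\nu'}\chi_\nu\,\mathcal L^{(\nu-\nu')(\check\rho)},\qquad\chi_\nu=1-\ell+\nu(\mu)-F_{\mathbf t'}(\nu),$$
where $\nu$ and $\nu'$ run over the weights of $E$.

We have $e^{2\pi i\chi_\nu}=\zeta^{-\nu}=\zeta^{-\varpi}$. So all $\chi_\nu$ are congruent modulo $\mathbb Z$ to one number $\chi\notin\mathbb Z$. It follows that $\chi\,p(\mathcal L)$ lies in the lattice $K(\mathbb{CP}^N)\subset K(\mathbb{CP}^N)\otimes\mathbb R$, where
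$$p(\mathcal L)=\sum_{\nu,\nu'}\mathcal L^{d+(\nu-\nu')(\check\rho)},\qquad d=2\varpi(\check\rho)\le|R|/2 .$$

The polynomial $p$ is monic of degree $2d\le N$. The powers $(\mathcal L-1)^i$, for $0\le i\le N$, form a $\mathbb Z$-basis of $K(\mathbb{CP}^N)$. The coefficient of $(\mathcal L-1)^{2d}$ in $\chi\,p(\mathcal L)$ is $\chi$, a contradiction. Hence $\zeta=e$ and $\mathbf C\sim\mathbf C'$. ∎

### (2.6) The proof of the main result

We use Theorem 3.1 below, the counterpart of (2.1) for simply laced groups and regular classes.

*(iii) implies (i).* A permutation of the classes is realized by an orientation-preserving homeomorphism of $\Sigma$. An automorphism of $G$ preserves the form. The factors $\zeta_k$ define a homomorphism $\pi\to Z$, and multiplication by it does not change the adjoint local system. All three operations preserve the smooth functions and the cup product, hence the brackets. They do so on the whole of $\mathrm{Rep}(\pi,G)$, which also proves the "if" part of (2).

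*(i) implies (ii).* The points of our compact spaces are the characters of their algebras. So an isomorphism is induced by a homeomorphism. The rank of the bracket at a point is the dimension of the stratum through that point [18], so the top strata correspond. The algebras contain all compactly supported smooth functions on the top strata. The induced map between these is therefore a symplectomorphism.

*(ii) implies (iii).* In case (a), this is (2.1). In case (b), equality of dimensions shows that $\mathbf C'$ is regular too, and (3.1) applies.

In case (c), every class is central or regular, and the dimension determines the number of regular classes. If this number is positive, absorb the central classes into a regular one, cap off the corresponding boundary circles, and apply (3.1). If it is zero, the only invariant of $\mathbf C$ under $\sim$ is the product of its central elements. This product is $-1$ precisely when $M_{\mathbf C}$ is compact.

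*The "only if" part of (2).* The bracket of $\mathrm{Rep}(\pi,G)$ has maximal rank exactly on the union of the $M_{\mathbf B}$ with $\mathbf B$ regular. This union is a Poisson manifold whose leaves are the $M_{\mathbf B}$.

Suppose given a Poisson isomorphism of open neighbourhoods which carries $\mathrm{Rep}(\pi,G)_{\mathbf C}$ onto $\mathrm{Rep}(\pi,G)_{\mathbf C'}$. By compactness, these neighbourhoods contain all nearby fibres. So, for regular $\mathbf B$ near $\mathbf C$, the isomorphism maps $M_{\mathbf B}$ symplectomorphically onto some $M_{\mathbf B'}$, and $\mathbf B'\to\mathbf C'$ as $\mathbf B\to\mathbf C$. By (1) we have $\mathbf B\sim\mathbf B'$. Since $\sim$ is closed, $\mathbf C\sim\mathbf C'$. ∎

**Remark 2.7.** Part (1) also holds, under (a) or (b), for the nonempty spaces belonging to $\mathrm U(m)$, with $h=m\geq2$ and $Z=\mathrm U(1)$. Indeed, scalars with product one move all the classes into $\mathrm{SU}(m)$. The top stratum is then covered symplectically by $\mathbb R^{2\ell}\times M_{\mathbf C}$, which is simply connected by (2.2.2) and (2.4.1). A symplectomorphism lifts to these coverings and yields an admissible equivalence.

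**Remark 2.8.** The bound $\ell\ge2h+2$ serves only to place the first $2|R|$ components of the Chern character in the range of (2.2.2). We do not claim that it is sharp. The cases of (1) left open are those with $2\le\ell\le2h+1$ and $r\ge2$ in which $G$ is not simply laced or $\mathbf C$ is not regular.

## 3. The case when $G$ is simply laced

For simply laced groups and regular classes, cohomology up to degree four is enough.

**Theorem 3.1.** *Let $G$ be simply laced, let $\ell\ge2$, and let $\mathbf C$ and $\mathbf C'$ be regular. If an admissible equivalence $M_{\mathbf C}\to M_{\mathbf C'}$ exists, then $\mathbf C\sim\mathbf C'$.*

By (2.4.2), we may again assume that the classes have finite order. Rescale the form so that the roots have square length $2$. The coroot lattice is then the root lattice $\Lambda$, and the cocharacter lattice of $T/Z$ is its dual $\Lambda^*$. The class $a_1$ generates $H^4(BG;\mathbb Z)$.

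Choose $\xi_k\in\mathfrak t$ with $\exp\xi_k\in C_k$. Over the tuple $\mathbf t=(\exp w_1\xi_1,\dots,\exp w_n\xi_n)$, put $x_k=w_k^{-1}x$. Then $D_k$ is the polynomial algebra in the coordinates of $x_k$. Since $c\ge4$, the classes $x_1,\dots,x_n,b$ identify $H_2(M;\mathbb R)$ with $\mathfrak t^n\times\mathbb R$.

**Lemma 3.2.** *The image of $\pi_2(M)$ in $H_2(M;\mathbb R)$ is the lattice defined by*
$$x_k\in\Lambda^*,\qquad x_k-x_1\in\Lambda,\qquad b-\sum_k x_k\cdot\xi_k\in\mathbb Z .$$

*Proof.* Let $x\in\Lambda^*$, $w_k\in W$ and $\mu\in\sum w_k\xi_k+\Lambda$. By (2.3.2), the loop $x$ in $T/Z$ gives the class
$$(w_1^{-1}x,\dots,w_n^{-1}x,\ x\cdot\mu),$$
which lies in the lattice. These classes generate the lattice. To see this, take a root $\alpha$ and choose $x$ with $x\cdot\alpha=1$. Adding $\alpha$ to $\mu$ changes $b$ by $1$ and nothing else. Replacing $w_k=1$ by $s_\alpha$ changes $x_k$ by $-\alpha$ and leaves the other $x_i$ unchanged.

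Conversely, $\pi_2(B(\mathcal G_Y/Z))$ is the group of $n$-tuples in $\Lambda^*$ whose entries are congruent modulo $\Lambda$. So every class differs from a point of the lattice by a class from $\pi_2(B\mathcal G_0)$. On such a class the $x_k$ vanish and $b$ is an integer. ∎

**Lemma 3.3.** *The positive semidefinite quadratic forms of rank $r$ on $H_2(M;\mathbb R)$ whose image in $H^4(M)$ is $x\cdot x$ are exactly the forms $x_k\cdot x_k$.*

*Proof.* Unless $G=\mathrm{SU}(2)$ and $\ell=2$, we have $c\ge6$. Then (2.3.1) shows that the kernel of $\mathrm{Sym}^2H^2(M)\to H^4(M)$ is spanned by the differences $x_k\cdot x_k-x_1\cdot x_1$. The forms with image $x\cdot x$ are thus $\sum c_k\,x_k\cdot x_k$ with $\sum c_k=1$. Such a form has rank $r$ only if exactly one $c_k$ is nonzero.

Now let $G=\mathrm{SU}(2)$ and $\ell=2$, where further relations can occur. Let $\alpha$ be the positive root. Choose $\xi_k$ with $e_k=\alpha(\xi_k)\in(0,1)$, and put $y_k=\alpha(x_k)$. We must show that $v^2=y_1^2$ in $H^4(M)$ implies $v=\pm y_k$ for some $k$.

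By [16], $B\mathcal G$ is the homotopy type of the smooth stack of rank two bundles $E$ on $\widehat\Sigma$ with trivial determinant and a line in each fibre $E_{p_k}$. The top stratum is the stable locus for the weights $\pm e_k/2$. By the Gysin sequence, the kernel of $H^4(B\mathcal G)\to H^4(M)$ is spanned by the classes of the codimension two components of the nonstable locus.

Consider a line subbundle of degree $d$ which passes through the given lines exactly for $k\in J$. The bundles admitting one have codimension at least $1+2d+|J|$. It violates stability when
$$2d+\sum_{k\in J}e_k-\sum_{k\notin J}e_k\ge0 .$$
So codimension two requires $2d+|J|=1$ and
$$\sum_{k\in J}(1-e_k)+\sum_{k\notin J}e_k\le1.\tag{3.3.1}$$
If two different odd sets satisfy (3.3.1), adding the inequalities shows that $n=2$ and that the sets are $\{1\}$ and $\{2\}$.

Let $E_J\subset E$ be the sheaf of sections whose values at $p_k$ lie in the given line for $k\in J$. The Hecke modification $E\mapsto E_J$ exhibits our stack as a $(\mathbb P^1)^n$-bundle over the stack $\mathfrak B$ of rank two bundles with a fixed odd determinant. A subbundle with $2d+|J|=1$ destabilizes $E_J$. The corresponding component is therefore the preimage of the unique codimension two component of the unstable locus of $\mathfrak B$.

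The group $H^4(\mathfrak B)$ has the basis $u^2,\ \mathrm{ch}_2$, where $2u=c_1$ and both classes refer to the tangent complex. The class $\mathrm{ch}_2$ pulls back to $y_1^2$. The moduli space of stable bundles is a smooth intersection of two quadrics in $\mathbb P^5$ [17], on which $\mathrm{ch}_2=-u^2\ne0$. So the class of our component is a multiple of $u_J^2+y_1^2$, where $u_J$ is the pullback of $u$.

The first Chern class of our stack is $2u_J+\sum\pm y_k$, and the Hecke modification at $p_k$ reverses the sign of $y_k$. Hence $u_J,y_1,\dots,y_n$ is a basis of $H^2(M)$. For $n=2$, we also get $u_{\{1\}}-u_{\{2\}}=\pm y_1\pm y_2$.

If $v^2=y_1^2$ in $H^4(M)$, we conclude that, as quadratic forms,
$$v^2=\sum_k c_ky_k^2-\sum_J c_Ju_J^2,\qquad\sum c_k+\sum c_J=1,$$
where $J$ runs over the odd sets satisfying (3.3.1). The linear forms on the right are either independent, or they are four forms in three variables of which any three are independent. In both cases, two or more nonzero coefficients would give rank at least two. So exactly one coefficient is nonzero, and it equals $1$. Positivity excludes $-u_J^2$, whence $v=\pm y_k$. ∎

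*Proof of Theorem 3.1.* For regular classes, $F_{\mathbf t}(\alpha)+F_{\mathbf t}(-\alpha)=n$. So (2.3.4) gives
$$\mathrm{ch}_2(TM)=\tfrac12\Big(\ell-1+\frac n2\Big)\sum_\alpha\alpha(x)^2,$$
which is a fixed nonzero multiple of $x\cdot x$. By (3.3), an admissible equivalence therefore acts on $H_2$ by
$$x'_{\sigma k}=\tau_kx_k,\qquad b'=b,$$
with a permutation $\sigma$ and orthogonal maps $\tau_k$ of $\mathfrak t$.

It also respects the lattices (3.2). So each $\tau_k$ preserves $\Lambda^*$, hence $\Lambda$, hence the set $R$ of vectors of square length $2$ in $\Lambda$. Moreover, all $\tau_k$ induce the same automorphism of $\Lambda^*/\Lambda$. In types $A$, $D$ and $E$, the group $\mathrm{Aut}(R)/W$ acts faithfully on $\Lambda^*/\Lambda$. Thus $\tau_k\in\tau W$ for a single $\tau$, which is induced by an automorphism of $G$.

Put $v_k=\tau_k^{-1}\xi'_{\sigma k}-\xi_k$. The last condition in (3.2) shows that $\sum x_k\cdot v_k\in\mathbb Z$ for all tuples in $\Lambda^*$ whose entries are congruent modulo $\Lambda$. Taking a single nonzero entry gives $v_k\in\Lambda^*$. Taking equal entries gives $\sum v_k\in\Lambda$.

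So the elements $\zeta_k=\tau(\exp v_k)$ are central and have product $e$, and $C'_{\sigma k}=\zeta_k\,\tau(C_k)$. ∎

**Example 3.4.** The restriction $\ell\ge2$ cannot be dropped. Take $\ell=n=1$ and $G=\mathrm{SU}(5)$, and let $\zeta$ generate the centre. For each of the classes $\{\zeta\}$ and $\{\zeta^2\}$, the representation space is a single point, given by a pair of clock and shift matrices. The two classes are inequivalent, since an automorphism of $\mathrm{SU}(5)$ sends $\zeta$ to $\zeta^{\pm1}$. For $\ell=0$, $n=3$ and $G=\mathrm{SU}(2)$, the space is a single point for a whole open set of triples of classes.

## References

1. A. Alekseev, Y. Kosmann-Schwarzbach and E. Meinrenken, *Quasi-Poisson manifolds*, Canad. J. Math. **54** (2002), 3–29.
2. A. Alekseev, A. Malkin and E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. **48** (1998), 445–495.
3. D. Alfaya and T. L. Gómez, *Automorphism group of the moduli space of parabolic bundles over a curve*, arXiv:1905.12404.
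4. M. F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. R. Soc. London A **308** (1982), 523–615.
5. V. Balaji and C. S. Seshadri, *Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface*, J. Algebraic Geom. **24** (2015), 1–49; arXiv:1009.3485.
6. I. Biswas and N. Raghavendra, *Canonical generators for the cohomology of moduli of parabolic bundles on curves*, arXiv:alg-geom/9407003.
7. H. U. Boden and Y. Hu, *Variations of moduli of parabolic bundles*, Math. Ann. **301** (1995), 539–559.
8. G. Daskalopoulos and K. Uhlenbeck, *An application of transversality to the topology of the moduli space of stable bundles*, Topology **34** (1995), 203–215.
9. V. V. Fock and A. A. Rosly, *Poisson structure on moduli of flat connections on Riemann surfaces and the $r$-matrix*, Amer. Math. Soc. Transl. (2) **191** (1999), 67–86.
10. M. Goresky, R. Kottwitz and R. MacPherson, *Equivariant cohomology, Koszul duality, and the localization theorem*, Invent. Math. **131** (1998), 25–83.
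11. K. Guruprasad, J. Huebschmann, L. Jeffrey and A. Weinstein, *Group systems, groupoids, and moduli spaces of parabolic bundles*, Duke Math. J. **89** (1997), 377–412.
12. G. Harder and M. S. Narasimhan, *On the cohomology groups of moduli spaces of vector bundles on curves*, Math. Ann. **212** (1975), 215–248.
13. J. Huebschmann, *On the variation of the Poisson structures of certain moduli spaces*, arXiv:dg-ga/9710033.
14. J. Huebschmann, *Quasi Poisson structures, weakly quasi Hamiltonian structures, and Poisson geometry of various moduli spaces*, arXiv:2207.06002.
15. L. Jeffrey, *Extended moduli spaces of flat connections on Riemann surfaces*, Math. Ann. **298** (1994), 667–692.
16. V. Mehta and C. S. Seshadri, *Moduli of vector bundles on curves with parabolic structures*, Math. Ann. **248** (1980), 205–239.
17. M. S. Narasimhan and S. Ramanan, *Moduli of vector bundles on a compact Riemann surface*, Ann. of Math. **89** (1969).
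18. R. Sjamaar and E. Lerman, *Stratified symplectic spaces and reduction*, Ann. of Math. **134** (1991), 375–422.
19. S. Smale, *An infinite dimensional version of Sard's theorem*, Amer. J. Math. **87** (1965), 861–866.
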